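\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[top=3.1cm, bottom=3.1cm, left=3.2cm, right=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\DT}{\Delta\mathbf{T}}
\newcommand{\lL}{\mathbb{L}}
\newcommand{\lK}{\mathbb{K}}
\newcommand{\lM}{\mathbb{M}}
\newcommand{\lB}{\mathbb{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\frakY}{\mathfrak{Y}}
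\newcommand{\cb}{\mathrm{cb}}
\newcommand{\too}{\longrightarrow}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Bass--Serre trees and Cuntz--Pimsner algebras]
{A short proof of Hasegawa's theorem on Bass--Serre trees and Cuntz--Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasegawa embedded every reduced amalgamated free product $(A,E)$ in a $\Cs$-algebra
$\DT(A,E)$ modelled on the compactified Bass--Serre tree, and showed that $\DT(A,E)$ is a
Cuntz--Pimsner algebra with semisplit Toeplitz extension.
We derive both assertions from one identity, obtained by lifting operators one matrix
coefficient at a time. No gauge action or uniqueness theorem is used.
We also prove directly the universal property of $\DT(A,E)$ and the fact that it
inherits nuclearity, exactness and the completely bounded approximation property from the
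free components.
\end{abstract}
\maketitle

\section{Introduction}

An amalgamated free product of groups $\Gamma=\Gamma_1\ast_\Lambda\Gamma_2$ acts on its
Bass--Serre tree \cite{Serre}, and hence on the compactification $\DT$ of that tree
\cite{Bowditch}.
Building on work of Spielberg \cite{Spielberg} and Okayasu \cite{Okayasu} on boundary actions,
Hasegawa \cite{Hasegawa} found a counterpart $\DT(A,E)$ of the crossed product
$C(\DT)\rtimes_{\mathrm{red}}\Gamma$ for any reduced amalgamated free product
$(A,E)=\ast_D(A_k,E_k)$ in the sense of Voiculescu \cite{Voiculescu}.
His main theorem says that $\DT(A,E)$ is the Cuntz--Pimsner algebra of an explicit
correspondence $\frakX$, and that the Toeplitz extension of $\frakX$ is semisplit
\cite[Theorems 4.2.2 and 4.2.6]{Hasegawa}.
It follows that $\DT(A,E)$ is universal for a simple set of relations, and that it has the same
approximation properties as the $A_k$.
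These facts yield, among other things, Dykema's exactness theorem \cite{Dykema}, and the
universal property has recently been applied to selflessness \cite{KP}.

The proof in \cite{Hasegawa} has two stages.
First, an injective covariant representation with a gauge action is constructed, and Katsura's
gauge-invariant uniqueness theorem \cite{Katsura} is applied.
Second, a concrete model of the Toeplitz algebra is built and recognized by another uniqueness
theorem, and a computation with reduced words shows that a certain compression takes values in it.
For graph products with respect to states, Klisse \cite{Klisse} obtained universality, nuclearity
and exactness of a related algebra by analysing the fixed point algebras of a gauge action of a torus.

\medskip
We reverse the order: we construct the section first, and it gives the isomorphism.
The coefficient algebra $B$ of $\frakX$ has a quotient map $q\colon B\to C$ with a unital
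completely positive (UCP) section $\Psi$, and both maps fix a subalgebra $\calD$.
The Fock module of $\frakX$ has the form $F\otimes_\calD B$, while $\DT(A,E)$ acts on
$F\otimes_\calD C$.
Applying $q$ and $\Psi$ to matrix coefficients gives maps $q_*$ and $\Psi_*$ between the operators
on these two modules. On the usual spanning elements $y$ of the Toeplitz algebra we find
\[
 y-\Psi_*q_*(y)=\theta_{\xi\otimes(b-\Psi q(b)),\,\eta\otimes1}.
\]
The right-hand side lies in the ideal defining the Cuntz--Pimsner algebra.
This determines the kernel of $q_*$ and, at the same time, shows that $\Psi_*$ takes values in the
Toeplitz algebra (Proposition \ref{prop_key}).
Hasegawa's theorem follows for an arbitrary family of free components (Theorem \ref{thm_main}).
We then recover its two consequences (Corollaries \ref{cor_univ} and \ref{cor_app}).
For the second we factor the identity of $\DT(A,E)$ approximately through matrices over $C$.
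This replaces the permanence theorems for Pimsner algebras and for extensions
\cite{DSh,DSm,Katsura}.

\medskip
Several ingredients are not new.
The algebras $B$ and $\calD$, the correspondences $\frakX$ and $\frakY$ below, and the idea of
Lemma \ref{lem_J} are Hasegawa's.
Skalski and Zacharias \cite[Lemma 2.2, Theorem 2.3]{SZ} applied a conditional expectation to matrix
coefficients in order to split certain Toeplitz extensions, extending a construction of Pimsner
\cite{Pimsner} for Hilbert bimodules. Lemma \ref{lem_coeff} is the UCP version of their map.
Lemma \ref{lem_wold} combines the Wold decomposition of Muhly and Solel \cite{MS} with the familiar
device of tensoring with the shift, and the averaging in Proposition \ref{prop_factor} is akin to
that in \cite{DSh,SZ}.
Our contribution is Proposition \ref{prop_key} and its use here.

In \S\ref{sec_prelim} we fix notation and prove two general lemmas.
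The main theorem is proved in \S\ref{sec_pimsner}, and its consequences in \S\ref{sec_app}.
Apart from the construction of reduced free products, we rely only on basic facts about Hilbert
modules, completely positive maps and approximation properties \cite{BO,Lance}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Hilbert $\Cs$-modules}\label{ss_modules}
We write $\lL(F)$ and $\lK(F)$ for the adjointable and the compact operators on a Hilbert module $F$,
and $\theta_{\xi,\eta}=\xi\ip{\eta,\cdot\,}$. All left actions are unital.
The algebra $\lK(F)$ has an approximate unit consisting of contractions of the form
$f=\sum_{i=1}^n\theta_{\eta_i,\eta_i}$, and $f\otimes1\to1$ pointwise on every interior tensor
product $F\otimes Z$.
Suppose that the left action on $Z$ is injective, so that $T\mapsto T\otimes1$ is isometric.
If $T\otimes1$ is compact, then $\|T-fT\|=\|(T-fT)\otimes1\|\to0$, so $T$ is compact.

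Let $\calD\subset B$ and $\calD\subset C$ be unital inclusions of $\Cs$-algebras, and let $F$ be a
Hilbert $\calD$-module.
An operator $x\in\lL(F\otimes_\calD B)$ is determined by its \emph{coefficients}
\[
 x_{\xi,\eta}:=\ip{\xi\otimes1,\,x(\eta\otimes1)}\in B,\qquad \xi,\eta\in F.
\]

\begin{lemma}\label{lem_coeff}
Let $\Phi\colon B\to C$ be a UCP map which is the identity on $\calD$.
There is a UCP map $\Phi_*\colon\lL(F\otimes_\calD B)\to\lL(F\otimes_\calD C)$ with
$\Phi_*(x)_{\xi,\eta}=\Phi(x_{\xi,\eta})$. It is a $*$-homomorphism if $\Phi$ is one.
For $S\in\lL(F)$, $\xi,\eta\in F$ and $b\in B$,
\begin{equation}\label{eq_coeff}
 \Phi_*(S\otimes1+\theta_{\xi\otimes b,\,\eta\otimes1})
 =S\otimes1+\theta_{\xi\otimes\Phi(b),\,\eta\otimes1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $Z$ be the Stinespring $B$-$C$ correspondence of $\Phi$, with cyclic vector $\zeta$ satisfying
$\ip{\zeta,b\zeta}=\Phi(b)$.
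Since $\Phi$ fixes $\calD$, it is a $\calD$-bimodule map and $d\zeta=\zeta d$ for $d\in\calD$.
So the adjointable isometry $C\to Z$, $c\mapsto\zeta c$, commutes with the left actions of $\calD$.
It induces an adjointable isometry
\[
 V\colon F\otimes_\calD C\too F\otimes_\calD Z=(F\otimes_\calD B)\otimes_BZ,
\]
and $\Phi_*(x):=V^*(x\otimes1)V$ has the required coefficients.
If $\Phi$ is multiplicative, then $Z=C$ and $V$ is unitary.
Both sides of \eqref{eq_coeff} have $(\xi',\eta')$-coefficient
$\ip{\xi',S\eta'}+\ip{\xi',\xi}\Phi(b)\ip{\eta,\eta'}$.
\end{proof}

\subsection{Reduced amalgamated free products}\label{ss_amal}
Let $\calI$ be a set with at least two elements.
For $k\in\calI$ let $D\subset A_k$ be a unital inclusion with a conditional expectation $E_k$ whose
GNS representation on $(X_k,\xi_k)$ is faithful, and let $(A,E)$ be the reduced amalgamated free
product.
Put $X_k^\circ=X_k\ominus\xi_kD$. For $a\in A_k$ we write
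\[
 a^\circ=a-E_k(a),\qquad \hat a=a^\circ\xi_k\in X_k^\circ,\qquad
 \check a=\text{the compression of $a$ to $X_k^\circ$}.
\]
For a word $\iota=(\iota_1,\dots,\iota_m)$ in $\calI$ with $m\ge1$ and distinct adjacent letters, put
$X^\circ_\iota=X_{\iota_1}^\circ\otimes_D\cdots\otimes_DX_{\iota_m}^\circ$.
The GNS module of $E$ is $X=\xi_0D\oplus\bigoplus_\iota X_\iota^\circ$.
Let $X(r,k)$ be the sum of $\xi_0D$ and the $X_\iota^\circ$ with $\iota_m\ne k$.
The GNS module of the canonical expectation $A\to A_k$ is
\[
 Y_k=X(r,k)\otimes_DA_k=A_k\oplus\bigoplus_{\iota_m\ne k}X_\iota^\circ\otimes_DA_k ,
\]
where a reduced word $a_1\cdots a_m$ followed by $c\in A_k$ corresponds to
$\hat a_1\otimes\cdots\otimes\hat a_m\otimes c$.
We say that the summand indexed by $\iota$ \emph{begins with} $\iota_1$, and that the summand $A_k$
begins with $k$.
Let $P_j\in\prod_k\lL(Y_k)$ be the projection onto the summands beginning with $j$, and
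$P_j^\perp=1-P_j$.

\begin{definition}[\cite{Hasegawa}]
$\DT(A,E)$ is the $\Cs$-subalgebra of $\prod_k\lL(Y_k)$ generated by $A$ and the projections
$P_j$, $j\in\calI$.
\end{definition}

An element $a\in A_j$ acts on the summand $A_j$ of $Y_j$ by left multiplication.
Its action on the other summands is read off by multiplying reduced words:
\begin{equation}\label{eq_action}
 ay=E_j(a)y+\hat a\otimes y,\qquad
 a(\zeta\otimes y)=\check a\zeta\otimes y+\ip{\widehat{a^*},\zeta}y
 \qquad(y\in P_j^\perp Y_k,\ \zeta\in X_j^\circ).
\end{equation}
In particular $P_j^\perp aP_j^\perp=E_j(a)P_j^\perp$, and this relation alone implies
\begin{equation}\label{eq_decomp}
 a=P_jaP_j+a^\circ P_j^\perp+(a^{*\circ}P_j^\perp)^*+E_j(a)P_j^\perp .
\end{equation}

\subsection{Pimsner algebras}
Let $\frakX$ be a correspondence over a unital $\Cs$-algebra $B$, with left action $\phi$.
A \emph{representation} of $\frakX$ consists of a $*$-homomorphism $\pi$ on $B$ and a linear map $t$
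on $\frakX$ with $t(\xi)^*t(\eta)=\pi(\ip{\xi,\eta})$ and $\pi(b)t(\xi)=t(\phi(b)\xi)$.
Cutting down by $\pi(1)$, we may assume that $\pi$ is unital.
We put $t(\xi_1\otimes\dots\otimes\xi_n)=t(\xi_1)\cdots t(\xi_n)$, and $t=\pi$ on
$\frakX^{\otimes0}=B$. The $*$-homomorphism $\psi_t$ on $\lK(\frakX)$ is given by
$\psi_t(\theta_{\xi,\eta})=t(\xi)t(\eta)^*$.

The left action $\varphi_\infty$ and the creation operators $\tau_\infty$ on the Fock module
$\calF(\frakX)=\bigoplus_{n\ge0}\frakX^{\otimes n}$ form a representation.
It generates the \emph{Toeplitz algebra} $\calT(\frakX)$, which is the closed span of the
$\tau_\infty(\xi)\tau_\infty(\eta)^*$ with $\xi\in\frakX^{\otimes m}$, $\eta\in\frakX^{\otimes n}$
and $m,n\geq0$.
Let $\Omega$ be the unit of $\frakX^{\otimes0}$.
If $\phi(b)$ is compact, then $\theta_{\Omega b,\Omega}=\varphi_\infty(b)-\psi_{\tau_\infty}(\phi(b))$
belongs to $\calT(\frakX)$.
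For an ideal $J\subset\phi^{-1}(\lK(\frakX))$, these operators with $b\in J$ generate the ideal
\[
 \lK(\calF(\frakX)J)=\overline{\operatorname{span}}\,
 \{\theta_{\xi b,\eta}\mid \xi,\eta\in\calF(\frakX),\ b\in J\}
\]
of $\calT(\frakX)$.
As in \cite{Katsura}, let $J_\frakX=\phi^{-1}(\lK(\frakX))\cap(\ker\phi)^\perp$.
The \emph{Cuntz--Pimsner algebra} $\calO(\frakX)$ is defined by the \emph{Toeplitz extension}
\[
 0\too\lK(\calF(\frakX)J_\frakX)\too\calT(\frakX)\too\calO(\frakX)\too0,
\]
and $(\pi,t)$ is \emph{covariant} if $\pi=\psi_t\circ\phi$ on $J_\frakX$.

The next lemma reproves Pimsner's universality of the Fock representation \cite{Pimsner}, in a
form needed in \S\ref{sec_app}.
Let $s$ be the unilateral shift on $\ell^2$, and $\chi$ the character of $\Cs(s)$ with $\chi(s)=1$.

\begin{lemma}\label{lem_wold}
Let $(\pi,t)$ be a representation of $\frakX$ on a Hilbert space $H$.
There are a representation of $B$ on a Hilbert space $W$ and a unitary
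$U\colon\calF(\frakX)\otimes_BW\to H\otimes\ell^2$ such that $\rho(y):=U(y\otimes1)U^*$ satisfies
\[
 \rho(\varphi_\infty(b))=\pi(b)\otimes1,\qquad \rho(\tau_\infty(\xi))=t(\xi)\otimes s
 \quad(\xi\in\frakX),\qquad \rho(\lK(\calF(\frakX)))\subset\rho(\calT(\frakX))''.
\]
Hence $(\id\otimes\chi)\circ\rho$ is a $*$-homomorphism on $\calT(\frakX)$ carrying
$(\varphi_\infty,\tau_\infty)$ to $(\pi,t)$.
It factors through $\calO(\frakX)$ if $(\pi,t)$ is covariant.
\end{lemma}
\begin{proof}
The pair $(\tilde\pi,\tilde t)=(\pi\otimes1,t\otimes s)$ is a representation on $H_0=H\otimes\ell^2$.
Let $H_n$ be the closed span of $\tilde t(\frakX^{\otimes n})H_0$.
These subspaces are $B$-invariant and decreasing. Their intersection is zero, because
$H_n\subset H\otimes s^n\ell^2$. Put $W=H_0\ominus H_1$.
The unitary $\frakX^{\otimes n}\otimes_BH_0\to H_n$, $\xi\otimes h\mapsto\tilde t(\xi)h$, maps
$\frakX^{\otimes n}\otimes_BH_1$ onto $H_{n+1}$. So it maps $\frakX^{\otimes n}\otimes_BW$ onto
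$H_n\ominus H_{n+1}$.
The direct sum $U$ of these restrictions satisfies the first two formulas.
Finally, $\rho(\theta_{\xi,\eta})=\tilde t(\xi)w\tilde t(\eta)^*$ for $\xi\in\frakX^{\otimes m}$ and
$\eta\in\frakX^{\otimes n}$, where $w$ is the projection onto $W$.
It lies in $\rho(\calT(\frakX))''$, since $1-w$ is the supremum of the range projections of the
operators in $\tilde t(\frakX)$.
\end{proof}

\section{Pimsner algebras}\label{sec_pimsner}

\subsection{Correspondences induced from a subalgebra}\label{ss_key}
Let $\calD\subset B$ and $\calD\subset C$ be unital inclusions.
Let $q\colon B\to C$ be a $*$-homomorphism and $\Psi\colon C\to B$ a UCP map, both the identity on
$\calD$, with $q\circ\Psi=\id$.
Let $\frakY$ be a $B$-$\calD$ correspondence, and let $F$ be its Fock module as a correspondence
over $\calD$.
Then $\frakX=\frakY\otimes_\calD B$ is a correspondence over $B$.
Since $B\otimes_B\frakY=\frakY$, we have
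\[
 \frakX^{\otimes n}=\frakY^{\otimes n}\otimes_\calD B,\qquad \calF(\frakX)=F\otimes_\calD B .
\]
For $\xi\in\frakY^{\otimes m}$ let $\ell_\xi\in\lL(F)$ be the creation operator.
For $b\in B$ let $\ell^0_b\in\lL(F)$ vanish on $\frakY^{\otimes0}$ and act by $b$ on the first factor
of $\frakY^{\otimes n}$, $n\ge1$. Then
\begin{equation}\label{eq_fock}
 \tau_\infty(\xi\otimes b)=(\ell_\xi\otimes1)\varphi_\infty(b),\qquad
 \varphi_\infty(b)=\ell^0_b\otimes1+\theta_{1\otimes b,\,1\otimes1}.
\end{equation}

\begin{proposition}\label{prop_key}
Suppose that $J=\ker q$ acts on $\frakX$ by compact operators. Then
\[
 0\too\lK(\calF(\frakX)J)\too\calT(\frakX)\overset{q_*}{\too}q_*(\calT(\frakX))\too0
\]
is exact, and $\Psi_*$ restricts to a UCP section of this extension.
\end{proposition}
\begin{proof}
Comparing coefficients gives $q_*\Psi_*=\id$, and $q_*$ vanishes on $\lK(\calF(\frakX)J)$ by
\eqref{eq_coeff}.
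By \eqref{eq_fock}, $\calT(\frakX)$ is the closed span of the operators
\[
 y=(\ell_\xi\otimes1)\varphi_\infty(b)(\ell_\eta\otimes1)^*
  =\ell_\xi\ell^0_b\ell_\eta^*\otimes1+\theta_{\xi\otimes b,\,\eta\otimes1}
 \qquad(\xi\in\frakY^{\otimes m},\ \eta\in\frakY^{\otimes n},\ b\in B).
\]
Applying \eqref{eq_coeff} to $q$ and then to $\Psi$, we get
\[
 y-\Psi_*q_*(y)=\theta_{\xi\otimes(b-\Psi q(b)),\,\eta\otimes1}\in\lK(\calF(\frakX)J).
\]
So $y-\Psi_*q_*(y)\in\lK(\calF(\frakX)J)$ for every $y\in\calT(\frakX)$.
Hence $\Psi_*q_*(y)\in\calT(\frakX)$, and $q_*(y)=0$ forces $y\in\lK(\calF(\frakX)J)$.
\end{proof}

\subsection{Cuntz--Pimsner algebras}\label{ss_CP}
We return to the setting of \S\ref{ss_amal}.
For $a,b\in A_k$ we have $(ab)^\vee-\check a\check b=\theta_{\hat a,\widehat{b^*}}$. Therefore
\[
 B_k=\{(a,T)\in A_k\oplus\lL(X_k^\circ)\mid T-\check a\in\lK(X_k^\circ)\}
\]
is a $\Cs$-algebra, generated by the range of the UCP map $\Psi_k(a)=(a,\check a)$.
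The map $\Psi_k$ is a section of $q_k(a,T)=a$. It is multiplicative on $D$, and we use it to regard
$D$ as a subalgebra of $B_k$. Put
\[
 B=\bigoplus_kB_k+D,\qquad C=\bigoplus_kA_k+D,\qquad \calD=\bigoplus_kD+D .
\]
Here $\bigoplus$ is the $c_0$-sum, and the last copy of $D$ sits diagonally in the direct product;
it is redundant when $\calI$ is finite.
Let $p_k\in\calD$ be the unit of the $k$-th summand, which is central in $B$ and in $C$.
Put $q=(q_k)_k$ and $\Psi=(\Psi_k)_k$, so that $J=\ker q=\bigoplus_k\lK(X_k^\circ)$. Define
\[
 \frakY=\bigoplus_kX_k^\circ\otimes_Dp_k^\perp\calD,\qquad
 \frakX=\frakY\otimes_\calD B=\bigoplus_kX_k^\circ\otimes_Dp_k^\perp B,
\]
with $(a_k,T_k)_k\in B$ acting on the left by $\bigoplus_kT_k\otimes1$.
This $\frakX$ is the correspondence of \cite[\S4.2]{Hasegawa}, and we are in the situation of
\S\ref{ss_key}.

\begin{lemma}\label{lem_J}
We have $J=J_\frakX$.
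\end{lemma}
\begin{proof}
Since $D\to p_k^\perp B$ is injective, so is $T\mapsto T\otimes1$ on $\lL(X_k^\circ)$.
The element $(0,\theta_{\zeta,\zeta'})\in B_k$ acts on $\frakX$ as
$\theta_{\zeta\otimes p_k^\perp,\,\zeta'\otimes p_k^\perp}$.
Thus $\phi$ embeds the ideal $J$ into $\lK(\frakX)$, and $J\subset J_\frakX$.
Conversely, let $b\in J_\frakX$ and write $bp_k=(a,T)$.
Then $T\otimes1$ is compact, so $T$ is compact by \S\ref{ss_modules}.
Hence $(a,0)=bp_k-(0,T)$ lies in $J_\frakX\cap\ker\phi=\{0\}$.
As $k$ was arbitrary, $q(b)=0$.
\end{proof}

\begin{theorem}[Hasegawa]\label{thm_main}
There is a covariant representation $(\pi,t)$ of $\frakX$ in $\DT(A,E)$ with
\begin{equation}\label{eq_rep}
 \pi(d)=d,\qquad \pi(\Psi_j(a))=P_jaP_j,\qquad t(\hat a\otimes p_j^\perp)=a^\circ P_j^\perp
 \qquad(d\in D,\ a\in A_j,\ j\in\calI).
\end{equation}
It induces an isomorphism $\calO(\frakX)\cong\DT(A,E)$, and so is the universal covariant
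representation.
The Toeplitz extension of $\frakX$ is semisplit, with UCP section $\Psi_*$.
\end{theorem}
\begin{proof}
Put $(\pi,t)=(q_*\varphi_\infty,q_*\tau_\infty)$.
By Proposition \ref{prop_key} and Lemma \ref{lem_J}, this representation is covariant, it induces
$\calO(\frakX)\cong q_*(\calT(\frakX))$, and $\Psi_*$ is a section.
It is universal by Lemma \ref{lem_wold}.
It remains to recognize $q_*(\calT(\frakX))$ as $\DT(A,E)$.

The left action of $p_j$ on $\frakY$ is the projection onto the $j$-th summand. Hence
$\frakY^{\otimes m}=\bigoplus_\iota X_\iota^\circ\otimes_Dp_{\iota_m}^\perp\calD$ for $m\geq1$, where
$\iota$ runs over the words of length $m$ with distinct adjacent letters. Consequently
\[
 Fp_k=X(r,k),\qquad (F\otimes_\calD C)p_k=Y_k .
\]
A vector annihilated by every $p_k$ is zero, so restriction embeds $\lL(F\otimes_\calD C)$ into
$\prod_k\lL(Y_k)$.
By \eqref{eq_coeff} and \eqref{eq_fock}, the operator $\pi((a_j,T_j)_j)$ acts by $a_k$ on the summand
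$A_k$ of $Y_k$, and by $T_{\iota_1}$ on the first factor of $X_\iota^\circ\otimes_DA_k$.
Likewise $t(\zeta\otimes p_j^\perp)y=\zeta\otimes P_j^\perp y$ for $\zeta\in X_j^\circ$.
Comparison with \eqref{eq_action} gives \eqref{eq_rep}.
The operators in \eqref{eq_rep} generate $q_*(\calT(\frakX))$.
They include $P_j=\pi(\Psi_j(1))$, so by \eqref{eq_decomp} they also generate $\DT(A,E)$.
\end{proof}

\begin{remark}
The particular model of $\calT(\frakX)$ and the particular section in
\cite[Proposition 4.2.5, Theorem 4.2.6]{Hasegawa} can be read off from the theorem.
Let $\sigma_k$ be the action of $\DT(A,E)$ on $Y_k\otimes_{A_k}X_k=X$.
On $A$ it is the GNS representation, and $\sigma_k(P_j)$ is the projection onto the tensors beginning
with $j$, plus $\theta_{\xi_0,\xi_0}$ if $j=k$.
Let $Q_k$ be the projection of $X$ onto $X(r,k)\otimes_DX_k^\circ=\calF(\frakX)\otimes_BX_k^\circ$.
Since $B_k\subset A_k\oplus\lL(X_k^\circ)$, the algebra $\calT(\frakX)$ acts faithfully on the family
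of modules $Y_k$ and $Q_kX$. In this representation
\[
 \lK(\calF(\frakX)J)=0\oplus\bigoplus_k\lK(Q_kX),\qquad
 \Psi_*(x)=x\oplus(Q_k\sigma_k(x)Q_k)_k ,
\]
as one sees from coefficients.
Let $k\mapsto k'$ be a permutation of $\calI$ without fixed points.
On $Q_kX$, the operator $\sigma_{k'}(P_jaP_j)$ applies $\check a$ to a first factor in $X_j^\circ$,
and $\sigma_{k'}(a^\circ P_j^\perp)$ creates $\hat a$.
So $(\varphi_\infty,\tau_\infty)$ acts there as $(\sigma_{k'}\pi,\sigma_{k'}t)$, which is Hasegawa's
model.
His section is $\Theta(x)=x\oplus(Q_k\sigma_{k'}(x)Q_k)_k$.
Now $(\sigma_{k'}(x)-\sigma_k(x))_k$ lies in $\bigoplus_k\lK(X)$ for $x\in A$ and for $x=P_j$, hence
for all $x$.
Thus $\Theta-\Psi_*$ takes values in $\lK(\calF(\frakX)J)$, and $\Theta$ is a section too.
The two sections agree on $A$.
\end{remark}

\section{Applications}\label{sec_app}

\subsection{Universality}

\begin{corollary}[{\cite[Corollary 4.2.3]{Hasegawa}}]\label{cor_univ}
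Let $\calU$ be a unital $\Cs$-algebra, and let $\lambda_k\colon A_k\to\calU$ be unital
$*$-homomorphisms which agree on $D$.
Let $R_k\in\calU$ be mutually orthogonal projections, with sum $1$ if $\calI$ is finite, such that
\[
 R_k^\perp\lambda_k(a)R_k^\perp=\lambda_k(E_k(a))R_k^\perp\qquad(a\in A_k,\ k\in\calI).
\]
Then there is a unique $*$-homomorphism $\DT(A,E)\to\calU$ which extends each $\lambda_k$ and sends
$P_k$ to $R_k$.
\end{corollary}
\begin{proof}
Let $\calU\subset\lB(H)$ unitally, and drop $\lambda_k$ from the notation.
The relation shows that $R_k$ commutes with $D$, and that $a\xi_k\otimes h\mapsto ah$ is an
$A_k$-equivariant isometry $X_k\otimes_DR_k^\perp H\to H$.
Its range contains $R_k^\perp H$, and the orthogonal complement $L_k$ of its range is $A_k$-invariant.
So
\[
 H=R_k^\perp H\oplus(X_k^\circ\otimes_DR_k^\perp H)\oplus L_k .
\]
Define a $*$-homomorphism $\pi_k$ on $B_k$ and a linear map $t_k$ on $X_k^\circ$ by
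\[
 \pi_k(a,T)=0\oplus(T\otimes1)\oplus a|_{L_k},\qquad t_k(\zeta)h=\zeta\otimes R_k^\perp h .
\]
Then $\pi_k(\Psi_k(a))=R_kaR_k$ and $t_k(\hat a)=a^\circ R_k^\perp$, and
\[
 t_k(\zeta)^*t_k(\zeta')=\ip{\zeta,\zeta'}R_k^\perp,\qquad
 \pi_k(a,T)t_k(\zeta)=t_k(T\zeta),\qquad
 \pi_k(0,\theta_{\zeta,\zeta'})=t_k(\zeta)t_k(\zeta')^* .
\]
The $R_k$ are orthogonal, with sum $1$ in the finite case, so the $\pi_k$ and the given map on $D$
combine to a unital $*$-homomorphism $\pi'$ on $B$.
Put $t'(\zeta\otimes b)=t_k(\zeta)\pi'(b)$ for $\zeta\in X_k^\circ$ and $b\in p_k^\perp B$.
The first two displayed identities make $(\pi',t')$ a representation of $\frakX$.
The third makes it covariant, by Lemma \ref{lem_J}.
Theorem \ref{thm_main} now gives a $*$-homomorphism $\DT(A,E)\to\lB(H)$ carrying $(\pi,t)$ to
$(\pi',t')$. It sends $P_k$ to $R_k$, and it extends $\lambda_k$ by \eqref{eq_decomp}.
In particular it is unique and takes values in $\calU$.
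\end{proof}

\subsection{Approximation properties}
We say that a $\Cs$-algebra \emph{approximately factors} through a family of $\Cs$-algebras if its
identity map is a point-norm limit of maps $\beta\circ\alpha$, where $\alpha$ and $\beta$ are
completely positive contractions into and out of a member of the family.

\begin{proposition}\label{prop_factor}
The algebra $\DT(A,E)$ approximately factors through the algebras $\lM_n(C)$.
\end{proposition}
\begin{proof}
Write $\Delta=\DT(A,E)$, and let $\Delta\subset\lB(H)$ be the universal representation.
The set $\calS$ of compositions $\Delta\to\lM_n(C)\to\Delta$ of completely positive contractions is
convex, as one sees with block diagonal matrices.
By the Hahn--Banach theorem it suffices to show that $\id$ lies in the closure $\overline\calS$ of
$\calS$, taken among maps $\Delta\to\lB(H)$ for pointwise weak operator convergence.

Apply Lemma \ref{lem_wold} to $(\pi,t)$.
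Then $(\id\otimes\chi)\rho=q_*$ on $\calT(\frakX)$, so $\id_\Delta=(\id\otimes\chi)\rho\Psi_*$.
On $\Cs(s)$, the character $\chi$ is the pointwise limit of the vector states $\omega$ given by the
almost invariant vectors $m^{-1/2}(\delta_1+\dots+\delta_m)$.
Also $\rho(f\otimes1)\to1$ strongly as $f=\sum_{i=1}^n\theta_{\eta_i,\eta_i}$ runs through an
approximate unit of $\lK(F)$ as in \S\ref{ss_modules}.
It is therefore enough to show, for fixed $\omega$ and $f$, that $\overline\calS$ contains
\[
 \gamma(x)=(\id\otimes\omega)\rho\bigl((f\otimes1)\Psi_*(x)(f\otimes1)\bigr)
 =(\id\otimes\omega)\Bigl(\sum_{i,j}z_i\bigl(\pi\Psi(x_{\eta_i,\eta_j})\otimes1\bigr)z_j^*\Bigr),
\]
where $z_i=\rho(\theta_{\eta_i\otimes1,\Omega})\in(\Delta\otimes\Cs(s))''$.
Since $\|f\|\le1$, the map $x\mapsto[x_{\eta_i,\eta_j}]\in\lM_n(C)$ is a completely positive
contraction, and the row $(z_1,\dots,z_n)$ is a contraction.
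By Kaplansky's density theorem, this row is a $*$-strong limit of contractive rows over
$\Delta\otimes\Cs(s)$.
Substituting them for $(z_i)$ in the last formula gives elements of $\calS$ which converge to
$\gamma$.
\end{proof}

Let $\Lambda_\cb$ denote the Haagerup constant, which is finite exactly for algebras with the
completely bounded approximation property.

\begin{corollary}[{\cite[Corollary 4.2.8]{Hasegawa}}]\label{cor_app}
The algebra $\DT(A,E)$ is nuclear (resp.\ exact) precisely when all the $A_k$ are nuclear
(resp.\ exact), and $\Lambda_\cb(\DT(A,E))=\sup_k\Lambda_\cb(A_k)$.
\end{corollary}
\begin{proof}
Nuclearity, exactness and the bound $\Lambda_\cb\le\lambda$ pass to finite direct sums and matrix
algebras. They also pass to any algebra which approximately factors through algebras having the
property (see \cite[Lemma 3.1]{SZ}).
If $\calI$ is finite, then $C=\bigoplus_kA_k$.
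If $\calI$ is infinite, then the maps
\[
 (a_k)_k\mapsto\Bigl((a_k)_{k\in G},\ \lim_{k\to\infty}a_k\Bigr),\qquad G\subset\calI\text{ finite},
\]
and the obvious inclusions factor $C$ approximately through the algebras
$\bigoplus_{k\in G}A_k\oplus D$, and $D$ is the range of a conditional expectation on $A_k$.
So each property passes from the $A_k$ to $C$, and then to $\DT(A,E)$ by Proposition
\ref{prop_factor}.
Conversely, compression to the summand $A_k$ of $Y_k$ is a conditional expectation of $\DT(A,E)$
onto $A_k$.
\end{proof}

\end{document}
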